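\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{\textbf{q.e.d.}}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bh}{\mathbb{H}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\dbar}{\overline{\partial}}

\title{\bf A Short Construction of the Homeomorphisms\\
between Limbs of the Mandelbrot Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\bf Abstract}
\begin{quotation}{\small
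Branner and Fagella proved that two limbs of the Mandelbrot set with the same
denominator are homeomorphic, by a map that is holomorphic in the interior, and
that corresponding filled Julia sets are homeomorphic as embedded subsets of
the plane. We give a short proof. An explicit self-similar map, assembled from
affine maps of triangles, prescribes a new complex structure on the basin of
infinity. Integrating this structure turns a filled Julia set from one limb
into a filled Julia set from the other, and the inverse self-similar map undoes
the operation. One argument gives analyticity on all interior components,
hyperbolic or not.}
\end{quotation}

\tableofcontents

%=====================================================================
\section{Introduction}

Let $Q_c(z)=z^2+c$. The points with bounded orbit under $Q_c$ form its
\emph{filled Julia set} $K_c$, and the parameters for which $K_c$ is connected
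form the \emph{Mandelbrot set} $M$. Let $0<p<q$ be coprime integers. At one
point of the main cardioid, $Q_c$ has a fixed point of multiplier
$e^{2\pi ip/q}$. Two external rays of $M$ land there and cut off an open set,
the \emph{$p/q$-wake}. The part of $M$ inside the wake is the
\emph{$p/q$-limb} $M_{p/q}$, and the landing point is its \emph{root}. The
closure $\Mbar_{p/q}$ consists of the limb and the root.

\begin{definition}
A homeomorphism between compact subsets of $\bc$ is \emph{compatible with the
embeddings} if it is the restriction of an orientation preserving
homeomorphism between neighborhoods of these sets.
\end{definition}

Branner and Fagella \cite{BF1} constructed homeomorphisms between limbs of
equal denominator by passing through polynomials of degree $q+1$, with surgery
techniques from \cite{BD}. In \cite{BF2} they extended these maps to
neighborhoods of the limbs. Jung \cite{J1,J2} simplified the surgery of
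\cite{BF2} and applied it to other subsets of $M$. Dudko and Schleicher
\cite{DS} found different homeomorphisms between limbs, which preserve the
periods of hyperbolic components but in general not the embeddings.

We give a new proof of the main theorem of \cite{BF1} (Theorem A there).

\begin{thmA}
Let $p/q$ and $p'/q$ be fractions in $(0,1)$ in lowest terms. There is a
homeomorphism
\[
   \Phi:M_{p/q}\longrightarrow M_{p'/q}
\]
which is holomorphic in the interior of $M_{p/q}$.

Moreover, for every $c\in M_{p/q}$ there is a quasi-conformal homeomorphism
$\phi_c:\bc\to\bc$ with $\phi_c(K_c)=K_{\Phi(c)}$ and $\dbar\phi_c=0$ almost
everywhere on $K_c$. In particular $\phi_c:K_c\to K_{\Phi(c)}$ is a
homeomorphism, holomorphic in the interior and compatible with the embeddings.
\end{thmA}

As in \cite{BF1}, the maps $\phi_c$ have a common combinatorial description.
Write $R_c(\theta)$ for the external ray of $K_c$ with argument
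$\theta\in\bt=\br/\bz$.

\begin{thmB}
There is an orientation preserving homeomorphism $h:\bt\to\bt$, depending only
on $p$, $p'$ and $q$, with the following property. For $c\in M_{p/q}$ and
$\theta\in\bt$, the ray $R_c(\theta)$ lands at $z$ if and only if
$R_{\Phi(c)}(h(\theta))$ lands at $\phi_c(z)$.
\end{thmB}

The closest earlier arguments are those of \cite{BF2} and \cite[Sect.~3]{J2}.
They already avoid the Straightening Theorem. In the form given by Jung, one
starts with a discontinuous map made of iterates of $Q_c$ and their inverse
branches, and smooths it in sectors on suitably chosen domains. One then
extends it to infinity, bounds the dilatation of all its iterates, and obtains
by pull-backs a map $H$ that conjugates it to $z^2$ outside the unit disk. We
take from these papers the role of $H$, and from Jung the idea of changing the
dynamics piecewise on the unchanged set $K_c$.

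Our proof differs in three respects.
\begin{enumerate}
\item We write down $H$ first, by a self-similar rule, and read off the new
dynamics from it. There is nothing to smooth, no domains have to be chosen,
and no iterates have to be estimated.
\item The rule is symmetric in $p$ and $p'$. The inverse surgery therefore
integrates to exactly $\phi_c^{-1}$, and bijectivity is immediate. We need
neither independence of choices nor uniqueness in hybrid classes.
\item Analyticity follows from one holomorphic motion. Multiplier maps and
invariant line fields, which \cite{BF1} uses for the two kinds of interior
components, do not appear.
\end{enumerate}
The recursion defining $H$ is a case of the familiar pull-back construction of
conjugacies between Markov maps. Holomorphic motions are a standard way to
obtain analytic dependence in surgery; compare \cite{L}. Continuity on the
boundary is proved, as in the earlier papers, by the compactness and rigidity
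argument of Douady and Hubbard \cite{DH2}.

Sect.~\ref{prelim} lists the classical results we use, and Sect.~\ref{dyn}
describes what the polynomials of a limb have in common. Theorem A is proved in
Sect.~\ref{surgery} and Theorem B in Sect.~\ref{comb}. Neither proof uses a
result of \cite{BF1}. At the end we check that $\Phi$ is the very map
constructed in \cite{BF1}. Its further properties established in
\cite{BF1,BF2}, such as the induced involutions and the extension to
neighborhoods of the limbs, are not reproved here.

%=====================================================================
\section{Preliminaries}\label{prelim}

\subsection{Dynamics of Quadratic Polynomials}

The facts in this subsection can be found in \cite{DH1,GM,Mi}. We work on the
half cylinder
\[
   \bh=\{w=x-iy \mid x\in\bt,\ y>0\},
\]
whose boundary is $\bt$. For $c\in M$ the B\"ottcher coordinate is the
conformal isomorphism $\psi_c:\bh\to\bc\setminus K_c$ such that
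$\psi_c(w)=\zeta+O(1/\zeta)$ as $\zeta=e^{2\pi iw}\to\infty$. It satisfies
\begin{equation}\label{bottcher}
   \psi_c(2w)=\psi_c(w)^2+c .
\end{equation}
It is continuous in $(c,w)\in M\times\bh$, and holomorphic in $c$ on the
interior of $M$. The ray $R_c(\theta)$ is the curve
$y\mapsto\psi_c(\theta-iy)$, and it \emph{lands} if it has a limit as $y\to0$.

Doubling on $\bt$ has exactly one cycle $Z$ with rotation number $p/q$. It cuts
$\bt$ into closed arcs $I_0,\dots,I_{q-1}$, which we number in positive cyclic
order, starting with the longest. Their indices are read modulo $q$. For
$k\neq0$, doubling maps $I_k$ homeomorphically onto $I_{k+p}$.

\begin{enumerate}
\item[(a)] A parameter $c\in M$ lies in $\Mbar_{p/q}$ if and only if the rays
$R_c(\theta)$, $\theta\in Z$, land at a common point $\alpha_c$. This point is
fixed. It is repelling for $c\in M_{p/q}$ and parabolic at the root.
\item[(b)] On $M_{p/q}$, the point $\alpha_c$ depends continuously on $c$, and
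for $\theta\in Z$ the convergence $\psi_c(\theta-iy)\to\alpha_c$ is locally
uniform in $c$.
\item[(c)] For $c\in\Mbar_{p/q}$, these rays and $\alpha_c$ cut the plane into
open sectors $V_k$ corresponding to the arcs $I_k$. For $k\ne0$ the map
$Q_c:V_k\to V_{k+p}$ is a conformal isomorphism. The critical value $c$ lies in
$V_p$.
\item[(d)] If $c$ is the root, then the orbit of $0$ converges to $\alpha_c$,
and the points $Q_c^{nq}(c)$, $n\ge0$, lie in one component of the interior of
$K_c$.
\end{enumerate}

\subsection{Tools}\label{tools}

Quasi-conformal maps preserve orientation by definition. We use the following
two theorems.

\medskip\noindent{\bf Theorem of Integrability} (see \cite[Ch.~5]{AIM}).
{\em Let $\mu$ be a Beltrami coefficient on $\bc$ with
$\|\mu\|_\infty\le\kappa<1$. It is the Beltrami coefficient of a unique
quasi-conformal homeomorphism of $\bc$ fixing $0$ and $1$. If $\mu$ vanishes
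for $|z|>r$, one may normalize by $\phi(z)=z+O(1/z)$ at infinity instead; this
$\phi$ is the \emph{principal solution}. For fixed $\kappa$ and $r$, the
principal solutions form a compact family of homeomorphisms under locally
uniform convergence. In either normalization, if $\mu\in L^\infty$ depends
holomorphically on a parameter (with $r$ fixed in the second case), then so
does $\phi(z)$ for each $z$.}

\medskip
A \emph{holomorphic motion} of $X\subset\bc$ is a family of injections
$\eta_c:X\to\bc$, for $c$ in a disk centered at $c_0$, such that $\eta_{c_0}$
is the identity and $c\mapsto\eta_c(z)$ is holomorphic for each $z$.

\medskip\noindent{\bf Extension of Holomorphic Motions} \cite{BR}.
{\em Over a smaller disk centered at $c_0$, such a motion extends to a
holomorphic motion of $\bc$ by quasi-conformal homeomorphisms, whose Beltrami
coefficients depend holomorphically on $c$ as elements of $L^\infty$.}

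\medskip
The next lemma is due to Douady and Hubbard \cite[Ch.~I]{DH2}. We recall its
proof.

\begin{lemma}\label{rigid}
If $a\in\partial M$ and $Q_a$ is conjugate to $Q_b$ by a quasi-conformal
homeomorphism of $\bc$, then $a=b$.
\end{lemma}

\begin{proof}
The Beltrami coefficient $\mu$ of the conjugacy is $Q_a$-invariant. For
$|t|<1/\|\mu\|_\infty$ let $\chi_t$ integrate $t\mu$ and fix $0$ and $1$. Then
$\chi_t\circ Q_a\circ\chi_t^{-1}$ is a polynomial $u(t)z^2+v(t)$, where
$v(t)=\chi_t(a)$ and $u(t)+v(t)=\chi_t(1+a)$ are holomorphic in $t$. It is
affinely conjugate to $Q_{a(t)}$ with $a(t)=u(t)v(t)$. The holomorphic function
$a(t)$ takes values in $M$, and $a(0)=a\in\partial M$, so it is constant.
Finally, $a(1)=b$.
\end{proof}

%=====================================================================
\section{Dynamical Characterizations}\label{dyn}

\subsection{Arcs and Triangles}

The arcs $I_p,I_{2p},\dots,I_{qp}=I_0$ have total length one, and each is twice
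as long as the preceding one. Hence $|I_0|=2^{q-1}/(2^q-1)$. The arcs
$J_k=I_k+\frac12$, $1\le k\le q-1$, fill the middle of $I_0$. They leave an arc
$J_0$ at its beginning and an arc $J_q$ at its end, both of length
$|I_0|-\frac12$. Thus $I_0$ is divided into consecutive arcs $J_0,\dots,J_q$,
with
\begin{equation}\label{ends}
   |J_0|=|J_q|=2^{-q}|I_0| .
\end{equation}
This ratio does not depend on $p$. We call the $2q$ arcs
$I_1,\dots,I_{q-1},J_0,\dots,J_q$ the \emph{small arcs}. They are the preimages
of the arcs $I_k$: doubling maps a small arc of index $k$ onto $I_{k+p}$.

Let $\Delta=\{x-iy\mid 0<y<\min(x,1-x)\}$ be the open right isosceles triangle
with base $[0,1]$. Its two other sides are its \emph{legs}. For an arc
$I\subset\bt$ with initial point $a$, put
\[
   A_I(w)=a+|I|\,w,\qquad \Delta(I)=A_I(\Delta)\subset\bh .
\]
We call $A_J\circ A_I^{-1}$ \emph{the similarity} from $\Delta(I)$ onto
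$\Delta(J)$. On the triangle over a small arc of index $k$, the map
$w\mapsto2w$ is the similarity onto $\Delta(I_{k+p})$. The complement in $\bh$
of $\Delta(I_0),\dots,\Delta(I_{q-1})$ is
\[
   E=\{x-iy\in\bh\mid y\ge\tau(x)\},\qquad \tau(x)=\operatorname{dist}(x,Z).
\]

\subsection{Petals}

For $c\in\Mbar_{p/q}$ put
\[
   D_c=\bc\setminus\big(\psi_c(E)\cup\{\alpha_c\}\big).
\]
This set contains $K_c\setminus\{\alpha_c\}$.

\begin{lemma}\label{petals}
For $c\in\Mbar_{p/q}$, the point $\psi_c(w)$ tends to $\alpha_c$ as $w\in E$
approaches $\bt$, and $D_c$ is open. If $c_n\to c$ in $M_{p/q}$, then every
compact subset of $D_c$ lies in $D_{c_n}$ for large $n$.
\end{lemma}

\begin{proof}
The function $f=\psi_c-\alpha_c$ is univalent and has no zeros. Koebe's
one-quarter theorem gives $|f'/f|\le4/y$ at $x-iy$, provided $y\le\frac12$. If
$x-iy\in E$, then a horizontal segment of length at most $y$ joins this point
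to $\theta-iy$ for some $\theta\in Z$. Hence
\[
   |\psi_c(x-iy)-\alpha_c|\le e^4\,|\psi_c(\theta-iy)-\alpha_c| .
\]
This proves the first assertion, and shows that $\psi_c(E)\cup\{\alpha_c\}$ is
closed. By (b), the convergence is locally uniform for $c\in M_{p/q}$. Since
$\psi_c(w)$ is continuous in $(c,w)$, any finite limit of points of
$\psi_{c_n}(E)\cup\{\alpha_{c_n}\}$ lies in $\psi_c(E)\cup\{\alpha_c\}$. This
is the last assertion.
\end{proof}

The set $D_c$ is the disjoint union of the open \emph{petals}
\[
   D_c^k=D_c\cap V_k=(K_c\cap V_k)\cup\psi_c(\Delta(I_k)).
\]
By (c), $Q_c$ maps $D_c^k$ conformally onto $D_c^{k+p}$ for $k\ne0$. So we have
conformal isomorphisms
\[
   T_k=Q_c^{\,n}:D_c^k\longrightarrow D_c^0,
   \qquad\text{where } 0\le n<q \text{ and } k+np\equiv0 \pmod q .
\]
Given $p'$, we define a \emph{rotation of the petals} $\rho_c:D_c\to D_c$ by
\[
   \rho_c=T_{k+p'-p}^{-1}\circ T_k \quad\text{on } D_c^k .
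\]
It is holomorphic and preserves $K_c\setminus\{\alpha_c\}$. In the coordinate
$\psi_c$, it acts on $\Delta(I_k)$ as the similarity onto
$\Delta(I_{k+p'-p})$.

%=====================================================================
\section{Surgery: Proof of Theorem A}\label{surgery}

\subsection{Idea of the Proof}

The polynomial $Q_c$ turns the petals by $p$ steps about $\alpha_c$, so
$\rho_c\circ Q_c$ turns them by $p'$ steps. We want to make the latter map a
polynomial. For this we construct one map $H:\bh\to\bh$, independent of $c$,
such that $H^{-1}(2H(w))$ agrees over the small arcs with $\rho_c\circ Q_c$
read in the coordinate $\psi_c$. We then use $H\circ\psi_c^{-1}$ as the new
conformal coordinate outside $K_c$, and change nothing on $K_c$.

From now on, $Z'$, $I'_k$, $J'_k$, $E'$ and $\tau'$ denote the objects attached
to $p'/q$.

\subsection{The Model Map}

\begin{lemma}\label{model}
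There are a homeomorphism $S$ of $\overline\Delta$ and a homeomorphism $H$ of
$\bh\cup\bt$, quasi-conformal in $\bh$ and equal to the identity for $y\ge1$,
such that
\begin{equation}\label{copy}
   H\circ A_I=A_{I'}\circ S \quad\text{on }\overline\Delta
\end{equation}
for each of the arcs $I=I_0,\dots,I_{q-1},J_0,\dots,J_q$. In particular
$H(E)=E'$.
\end{lemma}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.66]
 \draw[fill=gray!25] (0,0)--(0.5,-0.5)--(1,0)--(2,-1)--(3,0)--(5,-2)--(7,0)
   --(7.5,-0.5)--(8,0)--cycle;
 \draw (0,0)--(4,-4)--(8,0);
 \foreach \x/\y in {1/0,2/-1,3/0,5/-2,7/0} \draw[dashed] (4,-4)--(\x,\y);
 \foreach \x/\k in {0.5/0,2/1,5/2,7.5/3} \node[above] at (\x,0) {$J_\k$};
 \draw[->] (8.3,-2)--(9.7,-2) node[midway,above] {$S_1$};
 \begin{scope}[xshift=10cm]
 \draw[fill=gray!25] (0,0)--(0.5,-0.5)--(1,0)--(3,-2)--(5,0)--(6,-1)--(7,0)
   --(7.5,-0.5)--(8,0)--cycle;
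 \draw (0,0)--(4,-4)--(8,0);
 \foreach \x/\y in {1/0,3/-2,5/0,6/-1,7/0} \draw[dashed] (4,-4)--(\x,\y);
 \foreach \x/\k in {0.5/0,3/1,6/2,7.5/3} \node[above] at (\x,0) {$J'_\k$};
 \end{scope}
\end{tikzpicture}
\caption{\small The map $S_1$ for the limbs $1/3$ and $2/3$. It is affine on
each triangle. To obtain $S$, repeat the picture in every shaded triangle.}
\label{fig}
\end{figure}

\begin{proof}
For $0\le k\le q$ put $B_k=A_{I_0}^{-1}\circ A_{J_k}$, and define $B'_k$
likewise. These maps contract by a factor at most $\frac12$, and the bases of
the triangles $B_k(\Delta)$ subdivide $[0,1]$. By (\ref{ends}), $B_0=B'_0$ and
$B_q=B'_q$.

Of the legs of the triangles $B_k(\Delta)$, two lie on the legs of $\Delta$.
Join the endpoints of the other $2q$ to the apex of $\Delta$. This cuts the
rest of $\Delta$ into $2q$ non-degenerate triangles (Fig.~\ref{fig}). Do the
same for $p'$, and let $S_1$ be the homeomorphism of $\overline\Delta$ that
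maps each triangle affinely onto its counterpart. It equals
$B'_k\circ B_k^{-1}$ on $B_k(\overline\Delta)$. It is the identity on the legs
of $\Delta$, because $B_0=B'_0$ and $B_q=B'_q$. Define inductively
\[
   S_{n+1}=
   \begin{cases}
     B'_k\circ S_n\circ B_k^{-1} & \text{on } B_k(\overline\Delta),\quad
                                   0\le k\le q,\\
     S_1 & \text{elsewhere.}
   \end{cases}
\]
The pieces match, since $S_n$ is the identity on the legs of $\Delta$, and
$S_{n+1}$ inherits this property. Each $S_n$ is a piecewise affine
homeomorphism with the same maximal dilatation as $S_1$. The maps $S_n$ and
$S_{n+1}$ differ only in the triangles
$B_{k_1}\circ\dots\circ B_{k_n}(\overline\Delta)$, which both of them send onto
the corresponding primed triangles. All these triangles have diameter at most
$2^{-n}$. Hence $S_n$ and $S_n^{-1}$ converge uniformly. The limit $S$ is a
homeomorphism, quasi-conformal in $\Delta$ and the identity on its legs, and
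$S\circ B_k=B'_k\circ S$.

Define $H$ on the closure of each $\Delta(I_k)$ by (\ref{copy}). Then
(\ref{copy}) also holds for $J_k$:
\[
   H\circ A_{J_k}=A_{I'_0}\circ S\circ B_k=A_{I'_0}\circ B'_k\circ S
   =A_{J'_k}\circ S .
\]
It remains to fill in the annulus $\tau(x)\le y\le1$. On it we use coordinates
$(x,t)\in\bt\times[0,1]$ with $y=(1-t)\tau(x)+t$, and similarly for $\tau'$.
Let $\ell:\br\to\br$ lift the circle homeomorphism that maps each $I_k$
affinely onto $I'_k$, and put $H(x,t)=((1-t)\ell(x)+tx,\;t)$. This map is
bi-Lipschitz and preserves orientation. It agrees with the previous definition
for $t=0$ and with the identity for $t=1$. The pieces of $H$ meet along
finitely many segments, so $H$ is quasi-conformal.
\end{proof}

The statement of the lemma is symmetric: $H^{-1}$ and $S^{-1}$ satisfy it with
$p$ and $p'$ interchanged. Now define
\[
   G(w)=H^{-1}\big(2H(w)\big).
\]
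If $I$ is a small arc of index $k$, then (\ref{copy}) gives, on $\Delta(I)$,
\begin{equation}\label{G}
   G=\big(A_{I_{k+p'}}S^{-1}A_{I'_{k+p'}}^{-1}\big)\circ
     \big(A_{I'_{k+p'}}A_{I'}^{-1}\big)\circ
     \big(A_{I'}\,S\,A_I^{-1}\big)
    =A_{I_{k+p'}}\circ A_I^{-1}.
\end{equation}

\subsection{Construction of a Quadratic Polynomial. Definition of $\Phi$}

For $c\in\Mbar_{p/q}$, let $\mu_c$ be the Beltrami coefficient of
$H\circ\psi_c^{-1}$ outside $K_c$, and let $\mu_c=0$ on $K_c$. The norm of
$\mu_c$ is independent of $c$, and its support lies in a disk independent of
$c$. Let $\phi_c$ be the principal solution for $\mu_c$.

\begin{proposition}\label{main}
There is a unique $c'\in\Mbar_{p'/q}$ such that $\phi_c(K_c)=K_{c'}$ and
\begin{equation}\label{key}
   \phi_c\circ\psi_c=\psi_{c'}\circ H .
\end{equation}
Moreover $\phi_c(\alpha_c)=\alpha_{c'}$, and the map
$g_c=\phi_c^{-1}\circ Q_{c'}\circ\phi_c$ satisfies
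\begin{equation}\label{g}
   g_c=
   \begin{cases}
     \psi_c\circ G\circ\psi_c^{-1} & \text{on } \bc\setminus K_c,\\
     \rho_c\circ Q_c & \text{on } Q_c^{-1}(D_c).
   \end{cases}
\end{equation}
\end{proposition}

\begin{proof}
The two open sets in (\ref{g}) cover $\bc\setminus\{\pm\alpha_c\}$. Their
intersection is the image under $\psi_c$ of the triangles over the small arcs.
On the triangle over a small arc of index $k$, the map $\rho_c\circ Q_c$ acts
as the similarity onto $\Delta(I_{k+p'})$, and by (\ref{G}) so does $G$. Hence
(\ref{g}) defines a map $g$ on $\bc\setminus\{\pm\alpha_c\}$. It sends bounded
sets to bounded sets, and points of $K_c$ into $K_c$.

Put $K=\phi_c(K_c)$ and $F=\phi_c\circ g\circ\phi_c^{-1}$. By the choice of
$\mu_c$, the map
\[
   \psi=\phi_c\circ\psi_c\circ H^{-1}:\bh\longrightarrow\bc\setminus K
\]
is a conformal isomorphism, and $F(\psi(w))=\psi(2w)$. So $F$ is holomorphic
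outside $K$; equivalently, $g$ preserves $\mu_c$ outside $K_c$. On
$Q_c^{-1}(D_c)$ the map $g$ is holomorphic. There it also preserves $\mu_c$ at
the points $z\in K_c$, since $\mu_c$ vanishes at both $z$ and $g(z)$. Therefore
$F$ is holomorphic on $\phi_c(Q_c^{-1}(D_c))$ as well. Near the two remaining
points $\phi_c(\pm\alpha_c)$ it is bounded, so it extends to an entire
function.

Since $H$ is the identity for $y\ge1$, we have $\psi(w)=\zeta+O(1/\zeta)$ with
$\zeta=e^{2\pi iw}$. It follows that $F(z)=z^2+O(1)$ at infinity, so $F=Q_{c'}$
for some $c'$. The connected set $K$ is mapped into itself (at
$\phi_c(\pm\alpha_c)$ by continuity), and all other points escape. Hence
$K=K_{c'}$, $c'\in M$ and $\psi=\psi_{c'}$. This gives (\ref{key}), which
determines $c'$ by (\ref{bottcher}).

Let $\theta\in Z'$. As $y\to0$, the point $H^{-1}(\theta-iy)$ approaches $\bt$
within $E$. By (\ref{key}) and Lemma~\ref{petals}, the ray $R_{c'}(\theta)$
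lands at $\phi_c(\alpha_c)$. By (a), $c'\in\Mbar_{p'/q}$ and
$\alpha_{c'}=\phi_c(\alpha_c)$.
\end{proof}

We define $\Phi(c)=c'$.

\subsection{Bijectivity of $\Phi$}

\begin{proposition}\label{bij}
The map $\Phi:\Mbar_{p/q}\to\Mbar_{p'/q}$ is a bijection. Its inverse is
obtained by the same construction from $H^{-1}$, and it sends the root to the
root.
\end{proposition}

\begin{proof}
Let $\Phi':\Mbar_{p'/q}\to\Mbar_{p/q}$ be the map constructed from $H^{-1}$,
and let $c'=\Phi(c)$. Outside $K_{c'}$ we have
$\phi_c^{-1}=\psi_c\circ H^{-1}\circ\psi_{c'}^{-1}$, and $\dbar\phi_c^{-1}=0$
almost everywhere on $K_{c'}$. So $\phi_c^{-1}$ is the principal solution used
to define $\Phi'(c')$. The equation
$\phi_c^{-1}\circ\psi_{c'}=\psi_c\circ H^{-1}$ now says that $\Phi'(c')=c$. By
symmetry, $\Phi\circ\Phi'$ is also the identity.

By (\ref{g}), $g_c=T_{p'}^{-1}\circ Q_c^q$ on $Q_c^{-1}(D_c^p)$, and
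$g_c=T_{k+p'}^{-1}\circ T_k$ on $D_c^k$ for $k\ne0$. Composing these through
the petals $p',2p',\dots,(q-1)p'$, we get $g_c^q=Q_c^q$ on $Q_c^{-1}(D_c^p)$.
If $c$ is the root, then by (c) and (d) the points $Q_c^{nq}(0)$ stay in this
set, and they converge to $\alpha_c$ without reaching it. Their images under
$\phi_c$ form an orbit of $Q_{c'}^q$ that converges to $\alpha_{c'}$ without
reaching it. So $\alpha_{c'}$ is not repelling, and $c'$ is the root.
\end{proof}

\subsection{Analyticity of $\Phi$ in the Interior of $M_{p/q}$}

\begin{proposition}\label{hol}
The map $\Phi$ is holomorphic in the interior of $M_{p/q}$.
\end{proposition}

\begin{proof}
Let $c_0$ be an interior point. For $c$ near $c_0$, the maps
$\eta_c=\psi_c\circ\psi_{c_0}^{-1}$ form a holomorphic motion of
$\bc\setminus K_{c_0}$. Extend it to $\bc$ as in Sect.~\ref{tools}; then
$\eta_c(K_{c_0})=K_c$. Consider $f_c=\phi_c\circ\eta_c$, which is of the form
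$z+O(1/z)$ at infinity. On $K_{c_0}$ its Beltrami coefficient is that of
$\eta_c$, because $\mu_c=0$ on $K_c$. Outside $K_{c_0}$ we have
\[
   f_c=\psi_{\Phi(c)}\circ H\circ\psi_{c_0}^{-1},
\]
so there its Beltrami coefficient is $\mu_{c_0}$, whatever $c$ is. Thus $f_c$
is the principal solution for a coefficient that depends holomorphically on $c$
and is supported in a fixed disk. Consequently
$\psi_{\Phi(c)}(w)=f_c(\psi_{c_0}(H^{-1}(w)))$ is holomorphic in $c$ for every
$w$, and so is $\Phi(c)=\psi_{\Phi(c)}(2w)-\psi_{\Phi(c)}(w)^2$.
\end{proof}

\subsection{Continuity of $\Phi$ on the Boundary}

\begin{proposition}\label{cont}
The map $\Phi$ is continuous at every $c\in M_{p/q}\cap\partial M$.
\end{proposition}

\begin{proof}
The inverse $\Phi'$ is injective, and holomorphic in the interior of
$M_{p'/q}$, so it maps interior points to interior points. Hence
$\Phi(c)\in\partial M$.

Let $c_n\to c$ in $M_{p/q}$, with $\Phi(c_n)\to b$. Since $M$ is compact, it is
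enough to show that $b=\Phi(c)$. After passing to a subsequence, $\phi_{c_n}$
converges to a quasi-conformal homeomorphism $\phi$. Then $g_{c_n}$ converges
locally uniformly to $g=\phi^{-1}\circ Q_b\circ\phi$.

We claim that $g=g_c$. Letting $n\to\infty$ in
$g_{c_n}\circ\psi_{c_n}=\psi_{c_n}\circ G$ gives $g=g_c$ outside $K_c$. By
Lemma~\ref{petals}, every closed disk in the interior of $K_c$ lies in
$Q_{c_n}^{-1}(D_{c_n})$ for large $n$, and $g_{c_n}$ is holomorphic there. So
$g-g_c$ is continuous on $\bc$, zero outside $K_c$, and holomorphic in the
interior of $K_c$. It vanishes by the maximum principle.

Thus $\phi\circ\phi_c^{-1}$ conjugates $Q_{\Phi(c)}$ to $Q_b$, and
Lemma~\ref{rigid} gives $b=\Phi(c)$.
\end{proof}

\subsection{Proof of Theorem A}

By Proposition~\ref{bij}, $\Phi$ restricts to a bijection
$M_{p/q}\to M_{p'/q}$. By Propositions~\ref{hol} and~\ref{cont} it is
continuous, and holomorphic in the interior. The same propositions apply to its
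inverse $\Phi'$. The map $\phi_c$ is quasi-conformal, sends $K_c$ onto
$K_{\Phi(c)}$, and has Beltrami coefficient zero on $K_c$. By Weyl's lemma it
is holomorphic in the interior of $K_c$. \qed

\begin{remark}
The closed limbs are the one-point compactifications of the limbs, so $\Phi$ is
a homeomorphism of the closed limbs too. It is given by a simple formula. By
(\ref{bottcher}), $\psi_c(w)=\zeta-c/(2\zeta)+\cdots$. If
$\phi_c(z)=z+\beta(c)/z+\cdots$, then (\ref{key}) yields
$\Phi(c)=c-2\beta(c)$.
\end{remark}

%=====================================================================
\section{Combinatorial Surgery: Proof of Theorem B}\label{comb}

Let $h$ be the restriction of $H$ to $\bt$, and let $c'=\Phi(c)$. Suppose that
$R_c(\theta)$ lands at $z$. By (\ref{key}), $\psi_{c'}$ tends to $\phi_c(z)$
along the curve $y\mapsto H(\theta-iy)$, which ends at $h(\theta)$.
Lindel\"of's theorem \cite{P} states that a bounded holomorphic function with a
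limit along a curve ending at a boundary point has the same limit radially.
Hence $R_{c'}(h(\theta))$ lands at $\phi_c(z)$. The converse is the same
statement for $H^{-1}$ and $\phi_c^{-1}$. \qed

\medskip
We finish by comparing our maps with the original ones. The first return map of
doubling to $I_0$ equals $A_{I_0}\circ A_{J_k}^{-1}$ on $J_k$. By (\ref{copy}),
$h:I_0\to I'_0$ conjugates the first return maps for $p$ and $p'$, and $h$
commutes with adding $\frac12$. These properties define the map of dynamical
arguments in \cite[Sect.~7.1]{BF1}. The map of parameter arguments used there
is its transport to $I_p\to I'_{p'}$ by $q-1$ doublings, that is,
\[
   \Theta=A_{I'_{p'}}\circ S\circ A_{I_p}^{-1}
         =h\circ A_{I_{p'}}\circ A_{I_p}^{-1}.
\]
It sends rational arguments to rational arguments, since a conjugacy preserves
finite orbits.

\begin{proposition}
The map $\Phi$ is the homeomorphism constructed in \cite{BF1}.
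\end{proposition}

\begin{proof}
Recall that $c$ is a \emph{Misiurewicz point} if $0$ is strictly preperiodic.
Such points are dense in $\partial M$. For each of them, the rays of $K_c$
landing at $c$ are rational, and the rays of $M$ with the same arguments land
at $c$ \cite{DH1}.

Let $c\in M_{p/q}$ be a Misiurewicz point, let $R_c(\theta)$ land at $c$, and
put $c'=\Phi(c)$. The ray of $K_c$ with argument
$A_{I_{p'}}(A_{I_p}^{-1}(\theta))$ lands at $\rho_c(c)=g_c(0)$. Since $g_c$ is
not injective near $0$, we have $\phi_c(0)=0$ and so $\phi_c(g_c(0))=c'$. By
Theorem B, the rational ray $R_{c'}(\Theta(\theta))$ lands at $c'$. Hence $c'$
is a Misiurewicz point, and it is the landing point of the ray of $M$ with
argument $\Theta(\theta)$. By \cite[Theorem C]{BF1}, the map constructed there
sends $c$ to the same point.

Both maps extend continuously to $\Mbar_{p/q}$ and are holomorphic in its
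interior. They agree on the boundary by density, and hence everywhere by the
maximum principle.
\end{proof}

%=====================================================================
\end{document}
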